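\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fpt}{\mathbb{F}_p^\times}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Kl}{Kl}

\begin{document}

\title{Gaussian and non-Gaussian laws for the divisor function in arithmetic progressions to small prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37, 11L05, 11L07, 60F05}

\begin{abstract}
We determine the asymptotic distribution, over the residue classes modulo a single prime $p$, of the sum of the divisor function up to $X$, whenever $X^{5/28+\eps}\leq p\leq X^{1/2+o(1)}$. It was known for $p=X^{1/2+o(1)}$, and even the order of the variance was known only for $p\geq X^{1/4+\eps}$. We also extend the central limit theorem of Fouvry, Ganguly, Kowalski and Michel to weights of bounded variation on suitable intervals, placed anywhere below $p^{28/5-\eps}$.
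\end{abstract}

\maketitle

\section{Introduction}

How does the sum of the divisor function $d(n)$ over $n\leq X$ vary from one residue class modulo $q$ to another? For an individual modulus, the variance was bounded by Blomer~\cite{Bl}. Lau and Zhao~\cite{LZ} evaluated it for $X^{1/2+\eps}\leq q\leq X^{1-\eps}$ and for $X^{1/4+\eps}\leq q\leq X^{1/2-\eps}$, and Montaigu~\cite{Mo} has recently sharpened the first of these results.

The distribution itself was found by Fouvry, Ganguly, Kowalski and Michel~\cite{FGKM} for smoothed sums modulo a prime $p$. It is Gaussian if $X=p^2/\Phi$, with $\Phi\to+\infty$ and $\Phi=p^{o(1)}$. Kowalski and Ricotta~\cite{KR} extended this to $\mathrm{GL}(N)$. Lester and Yesha~\cite{LY} removed the smoothing, and asked for the distribution of the unsmoothed sums when $X^\eps<p<X^{1/2-\eps}$.

Our purpose is to reach moduli as small as $X^{5/28+\eps}$. We keep the main term of~\cite{FGKM}: for $a\in\Fpt$ and a function $g$ with bounded support, let
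$$
\cE(g,p,a)=\sum_{\substack{n\geq1\\ n\equiv a\bmod p}}d(n)g(n)-\frac1p\sum_{n\geq1}d(n)g(n)
+\frac1{p^2}\int_0^{\infty}(\log x+2\gamma-2\log p)g(x)\,dx .
$$
Functions of $a$ are viewed as random variables on $\Fpt$ with its uniform probability measure, and $\|\cdot\|_*$ is the corresponding $L^2$-norm.

\begin{theorem}[Central Limit Theorem]\label{th-clt}
Fix $\delta>0$ and a non-zero left-continuous function $w:\Rr\to\Rr$ of bounded variation, with compact support in $[0,+\infty[$. For each prime $p$, let $X\geq0$ and $H>0$ satisfy
$$
X+H\leq p^{28/5-\delta},\qquad \Phi:=\frac{p^2(X+H)}{H^2}\longrightarrow+\infty,\qquad \Phi=p^{o(1)}.
$$
Put $g(x)=w((x-X)/H)$ and $\mathcal V=\|\cE(g,p,\cdot)\|_*^2$. Then the random variables $a\mapsto\cE(g,p,a)/\sqrt{\mathcal V}$ converge in law to a standard Gaussian as $p\to+\infty$. Moreover $\mathcal V\asymp (H/p)(\log\Phi)^3$, and if $X=O(H)$, then
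\begin{equation}\label{eq-V}
\mathcal V\sim \pi^{-2}\|w\|^2\,\frac Hp\,(\log\Phi)^3 .
\end{equation}
\end{theorem}

For $X=0$ this contains \cite[Th.~1.1]{FGKM} and \cite[Th.~1.1]{LY}.\footnote{The arXiv versions of these papers have $2\pi^{-2}$ for $\pi^{-2}$. The factor $2$ should be dropped, since the two signs of the dual variable together account for the integral over $\Rr$ in~\eqref{eq-unitary}.} There is no average over the position $X$ of the interval.

We next remove the hypothesis $X=o(p^2)$ for the sum over all $n\leq X$, that is, for
$$
\Delta(X,p,a)=\cE(\mathbf 1_{]0,X]},p,a).
$$
For $y>0$, let $\cJ(y)=-2\pi Y_0(4\pi\sqrt y)$ and $\cJ(-y)=4K_0(4\pi\sqrt y)$. For a non-zero integer $n$, let
$$
c_n(X)=\frac{d(|n|)}{p^{3/2}}\int_0^X\cJ\Bigl(\frac{nx}{p^2}\Bigr)dx .
$$
Let $(\ST_n)_{n\neq0}$ be independent random variables with the Sato--Tate law $\frac1{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$.

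\begin{theorem}\label{th-law}
Fix $\delta>0$. For each prime $p$, let $X$ satisfy $p^{2-o(1)}\leq X\leq p^{28/5-\delta}$. Then, as $p\to+\infty$,
$$
\sup_{t\in\Rr}\ \Bigl|\frac{|\{a\in\Fpt\,:\,\Delta(X,p,a)\leq t\}|}{p-1}-\mathbb P\Bigl(\sum_{n\neq0}c_n(X)\ST_n\leq t\Bigr)\Bigr|\longrightarrow0 .
$$
If $X/p^2\to+\infty$, the random series may be replaced by
\begin{equation}\label{eq-series}
\frac{X^{1/4}}{\pi\sqrt2}\sum_{n\geq1}\frac{d(n)}{n^{3/4}}\cos\Bigl(\frac{4\pi\sqrt{nX}}p-\frac\pi4\Bigr)\ST_n .
\end{equation}
The variables $\Delta/\|\Delta\|_*$ converge in law to a standard Gaussian if and only if $X/p^2\to0$.
\end{theorem}

This answers the question of Lester and Yesha for $p\geq X^{5/28+\eps}$. The series~\eqref{eq-series} may be compared with Heath-Brown's law~\cite{HB2} for the Dirichlet divisor problem, where it is $X$ that varies, and with the random series of Kowalski and Sawin~\cite{KS}.

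Both theorems come from a truncated Voronoi formula, valid in mean square over $a$. We write $\Kl(m)=p^{-1/2}\sum_{x\in\Fpt}e((x+m\bar x)/p)$ and
$$
D(X,p,a)=\sum_{0<|n|<p/2}c_n(X)\Kl(an).
$$

\begin{theorem}\label{th-main}
For every $\delta>0$ there exists $\eta>0$ such that, for all primes $p$ and all $0\leq X\leq p^{28/5-\delta}$,
$$
\|\Delta(X,p,\cdot)-D(X,p,\cdot)\|_*\ll_\delta (X+p^2)^{1/4}p^{-\eta}.
$$
\end{theorem}

\begin{corollary}\label{cor-var}
For every $\delta>0$ there exists $\eta>0$ such that, for primes $X^{5/28+\delta}\leq p\leq X^{1/2-\delta}$,
$$
\frac1{p-1}\sum_{a\in\Fpt}\Delta(X,p,a)^2=\frac{X^{1/2}}{2\pi^2}\sum_{n\geq1}\frac{d(n)^2}{n^{3/2}}\cos^2\Bigl(\frac{4\pi\sqrt{nX}}p-\frac\pi4\Bigr)+O_\delta(X^{1/2-\eta}).
$$
The series lies between two positive absolute constants.
\end{corollary}

Thus the exponent $1/4$ conjectured in the divisor problem holds for almost all classes modulo every such prime. For $p\leq X^{1/4}$, the bound of~\cite{LZ} for this mean square is $p^{-2/3}X^{2/3+\eps}$, which is $X^{23/42+\eps}$ at $p=X^{5/28}$. (The main term in~\cite{LZ} differs from ours by $O(X^{1/3+\eps}/p)$, which is negligible here.)

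\begin{remark}
(1) We expect that $28/5$ can be replaced by any constant, but we can prove this only for almost all $X$ (see \S\ref{ssec-remarks}). The corollary gives $\Delta(X,p,a)\ll p^{1/2}X^{1/4}$ for every $a$. Hence lowering $5/28=0.178\ldots$ below $1/6$ would improve on Voronoi's exponent $1/3$, and reaching $p=X^\eps$ would give the conjectured exponent for these progressions.

(2) We do not relax the condition $\Phi=p^{o(1)}$. The conjecture of~\cite{FGKM} that the Gaussian law persists for $X^{1/2+\eps}\leq p\leq X^{1-\eps}$ is not settled here.
\end{remark}

\subsection{Sketch of the proof}
The Voronoi formula expresses $\Delta(X,p,a)$ as a sum over frequencies $n\leq X^{1/2+\eps}$. Those with $n\leq p^{o(1)}$ produce the random series, by the method of~\cite{FGKM}. The difficulty is to discard the others. By orthogonality, the frequencies of size $S^2$ are negligible if
$$
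\sum_{b\bmod p}\Bigl|\sum_{\substack{n_1n_2\asymp S^2\\ n_1n_2\equiv b}}e\bigl(2\sqrt{n_1n_2X}/p\bigr)\Bigr|^2\ll S^3p^{-\eta}.
$$
The trivial bound suffices when $S$ is a little smaller than $p$. This is the source of the exponent $1/4$ in~\cite{LZ}. For larger $S$ we must save a factor $s=S/p$.

Suppose that $n_1$ and $n_2$ are both of size $S$. We first shift each by a multiple of $p$ of size $p\sqrt s$, as in Heath-Brown's $q$-analogue of van der Corput's method~\cite{HB1}. This removes the congruence. We then shift each by an integer of size $s$. What remains is a double exponential sum with a phase of size $\lambda=\sqrt{sX}/p$, and we need it to be smaller than $p^2$. Stationary phase gives essentially the bound $\lambda$, although the Hessian of the phase can vanish. At $S=X^{1/4}$, the inequality $\lambda<p^2$ reads $X<p^{28/5}$. A separate argument is needed when both variables are close to $p$, since the first shift is then unavailable. For the classical theory of two-dimensional sums, see~\cite{GK}.

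\subsection{Notations}
We write $e(z)=e^{2i\pi z}$. The prime $p$ is always assumed large, and $\eps>0$ is arbitrarily small. A \emph{weight} is a smooth function on $\Rr^2$ supported in $[1,2]^2$. Implied constants may depend on bounds for its derivatives. Subscripts on a function $\psi(y_1,y_2)$ denote partial derivatives, and $\cH=\psi_{11}\psi_{22}-\psi_{12}^2$. Finally,
$$
F(y)=\sqrt{y_1y_2},\qquad \nabla_\alpha\psi(y)=\psi(y+\alpha)-\psi(y).
$$

\section{Preliminaries}

We begin with three results from~\cite{FGKM}. Let $\tilde g(y)=\int_0^\infty g(x)\cJ(xy)\,dx$.

\begin{proposition}[{\cite[Prop.~2.1, 2.3 and 3.2]{FGKM}}]
For $g$ smooth with compact support in $]0,+\infty[$, we have
\begin{gather}
\cE(g,p,a)=p^{-3/2}\sum_{n\neq0}d(|n|)\,\tilde g(n/p^2)\Kl(an),\label{eq-voronoi}\\
\int_\Rr|\tilde g(y)|^2dy=\int_0^\infty|g(x)|^2dx.\label{eq-unitary}
\end{gather}
For integers $0<|n_1|,\dots,|n_\kappa|<p/2$, we have
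\begin{equation}\label{eq-katz}
\frac1{p-1}\sum_{a\in\Fpt}\Kl(an_1)\cdots\Kl(an_\kappa)=\Ee(\ST_{n_1}\cdots\ST_{n_\kappa})+O_\kappa(p^{-1/2}).
\end{equation}
\end{proposition}

The last of these rests on the work of Deligne and Katz. By density, \eqref{eq-unitary} holds for every $g\in L^2(0,\infty)$ with bounded support. The Plancherel formula modulo $p$ gives, for any summable sequence $(z_n)$,
\begin{equation}\label{eq-planch}
\Bigl\|\sum_nz_n\Kl(an)\Bigr\|_*^2\leq2\sum_{b\bmod p}\Bigl|\sum_{n\equiv b}z_n\Bigr|^2 .
\end{equation}

\begin{lemma}\label{lm-c}
\emph{(1)} For $0\leq x\leq x'$, we have
\begin{equation}\label{eq-cbound}
c_n(x')-c_n(x)\ll x'^{1/4}\frac{d(|n|)}{|n|^{3/4}}\min\Bigl(1,\frac{|n|^{1/2}(\sqrt{x'}-\sqrt x)}p\Bigr).
\end{equation}

\emph{(2)} If $r=\sqrt{|n|x}/p\geq1$, then
$$
c_n(x)=p^{1/2}\frac{d(|n|)}{|n|}\times
\begin{cases}
-\frac1{2\pi^2}+\mathrm{Re}\bigl(e(2r)\Omega(r)\bigr)&\text{if }n>0,\\[2pt]
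\phantom{-}\frac1{2\pi^2}+O(e^{-r})&\text{if }n<0,
\end{cases}
$$
where $\Omega^{(j)}(r)\ll_jr^{1/2-j}$ and $\Omega(r)=\frac{e(-1/8)}{\pi\sqrt2}r^{1/2}+O(r^{-1/2})$.
\end{lemma}

\begin{proof}
Since $(zY_1)'=zY_0$ and $(zK_1)'=-zK_0$, the last factor in (2) is, for every $r>0$,
$$
-\tfrac1{2\pi^2}-rY_1(4\pi r)\quad\text{if }n>0,\qquad
\tfrac1{2\pi^2}-\tfrac2\pi rK_1(4\pi r)\quad\text{if }n<0 .
$$
So (2) follows from the asymptotic expansions in~\cite[Ch.~VII]{Wa}. These expressions are $O(r^{1/2})$ for all $r>0$, which gives the first bound in (1). The second follows by integrating $\cJ(y)\ll|y|^{-1/4}$.
\end{proof}

For lower bounds we will use that, if $\varphi$ is an odd multiple of $\pi/4$, then
\begin{equation}\label{eq-cos}
|\cos(\vartheta+\varphi)|+|\cos(2\vartheta+\varphi)|\gg1\qquad(\vartheta\in\Rr).
\end{equation}
Indeed, the second term equals $1/\sqrt2$ wherever the first vanishes.

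The next two lemmas concern the sums
$$
\mathcal S(\omega,\psi)=\sum_{n\in\Zz^2}\omega(y)e(\psi(y)),\qquad y=\Bigl(\frac{n_1}{N_1},\frac{n_2}{N_2}\Bigr),\qquad N_1,N_2\geq\tfrac12 .
$$

\begin{lemma}\label{lm-fold}
Let $\mathcal Q$ be a fixed square, and let $\omega$ be a weight supported in the concentric square of half the side. Let $\psi$ run over a semialgebraic family of smooth real functions on $\mathcal Q$, with uniformly bounded derivatives of each order. Assume that $|\psi_{11}|\gg1$ on $\mathcal Q$ and that, for a fixed $k\geq1$, the set $\{|\cH|<t\}$ has area $O(t^{1/k})$ for $0<t\leq1$. Then, for $\lambda\geq1$,
$$
\mathcal S(\omega,\lambda\psi)\ll\lambda+N_1+N_2\lambda^{k/(2k+4)}+N_1N_2\lambda^{-1/2}.
$$
\end{lemma}

\begin{proof}
Poisson summation in $n_1$ gives
$$
\mathcal S(\omega,\lambda\psi)=N_1\sum_{m\in\Zz}\sum_{n_2}\int\omega(y)e(\lambda\psi(y)-mN_1y_1)\,dy_1 .
$$
For $|m|N_1>C\lambda$, with $C$ large, the integral is $O((|m|N_1)^{-3})$, and these terms contribute $O(N_1N_2/\lambda)$. There remain $O(R)$ values of $m$, where $R=1+\lambda/N_1$.

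Let $I_m$ be the set of $y_2$ for which $\lambda\psi_1(y_1,y_2)=mN_1$ has a solution $y^*=(y_1^*,y_2)\in\mathcal Q$. This solution is unique, and $dy_1^*/dy_2=-\psi_{12}/\psi_{11}\ll1$. By stationary phase~\cite[\S7.7]{Ho}, the integral equals
$$
\mathbf 1_{I_m}(y_2)\,\frac{e(\pm1/8)\,\omega(y^*)}{|\lambda\psi_{11}(y^*)|^{1/2}}\,e(\phi_m(y_2))+O(\lambda^{-3/2}),\qquad
\phi_m(y_2)=\lambda\psi(y^*)-mN_1y_1^* .
$$
The errors contribute $O(N_1N_2\lambda^{-1/2})$. We have $\phi_m''=\lambda\cH(y^*)/\psi_{11}(y^*)$.

The members of a semialgebraic family of subsets of $\Rr$ are unions of boundedly many intervals~\cite[Ch.~2]{BCR}. This applies to the part of $I_m$ where $t\leq|\cH(y^*)|<2t$. Let $t_0=\lambda^{-k/(k+2)}$. For $t\geq t_0$, the second derivative test~\cite[Th.~5.9]{Ti} and partial summation bound the corresponding sum over $n_2$ by
$$
\lambda^{-1/2}\bigl((\lambda t)^{1/2}+N_2(\lambda t)^{-1/2}\bigr).
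$$
Summing over $m$ and over dyadic $t\ll1$, the contribution to $\mathcal S$ is
$$
\ll N_1R\bigl(1+N_2\lambda^{-1}t_0^{-1/2}\bigr)\ll\lambda+N_1+N_2t_0^{-1/2}+N_1N_2\lambda^{-1/2}.
$$

We bound the other terms trivially. Let $I_m'$ be the part of $I_m$ where $|\cH(y^*)|<t_0$. For fixed $y_2$, the set $\{y_1:|\cH(y)|<t_0\}$ consists of $O(1)$ intervals, of total length $l(y_2)$ say. Hence $y_2$ lies in $O(1+\lambda l(y_2)/N_1)$ of the sets $I_m'$. Integrating over $y_2$ gives $\sum_m\mathrm{meas}(I_m')\ll1+\lambda t_0^{1/k}/N_1$. Each $I_m'$ is a union of $O(1)$ intervals, so these terms contribute
$$
\ll N_1\lambda^{-1/2}\bigl(R+N_2+N_2\lambda t_0^{1/k}/N_1\bigr)\ll\lambda+N_1N_2\lambda^{-1/2}+N_2\lambda^{1/2}t_0^{1/k}.
$$
Since $t_0^{-1/2}=\lambda^{1/2}t_0^{1/k}=\lambda^{k/(2k+4)}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lm-double}
There is an absolute constant $c>0$ with the following property. Let $\alpha,\beta\in\Rr^2$ satisfy $0<|\alpha|,|\beta|\leq c$, let $T>0$, and put $\lambda=T|\alpha||\beta|$. Then, for any weight $\omega$,
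$$
\mathcal S(\omega,T\nabla_\alpha\nabla_\beta F)\ll\lambda+N_1\lambda^{1/4}+N_2\lambda^{1/6}+N_1N_2\lambda^{-1/2}.
$$
If $\alpha_1=0$, the term $N_2\lambda^{1/6}$ may be replaced by $N_2$.
\end{lemma}

\begin{proof}
The bound is trivial if $\lambda<1$. Let $\mathbf a=\alpha/|\alpha|$ and $\mathbf b=\beta/|\beta|$. We first study the limiting phase
$$
\psi=\partial_{\mathbf a}\partial_{\mathbf b}F=\frac{A+B+C}{F},\qquad
A=-\frac{a_1b_1y_2}{4y_1},\quad B=\frac{a_1b_2+a_2b_1}4,\quad C=-\frac{a_2b_2y_1}{4y_2}.
$$
The numbers $A$, $B$, $C$ are not all zero. We claim that at each point $y\in[1,2]^2$ one of the following holds:
\begin{itemize}
\item[(i)] $\cH\neq0$;
\item[(ii)] $\psi_{22}\neq0$, and $\partial_2\cH$, $\partial_2^2\cH$ are not both zero;
\item[(iii)] $a_1\neq0$, $\psi_{11}\neq0$ and $\partial_2\cH\neq0$.
\end{itemize}
Differentiating, we find
$$
4Fy_1^2\psi_{11}=15A+3B-C,\qquad 4Fy_2^2\psi_{22}=-A+3B+15C,\qquad 4F^3\psi_{12}=B-3A-3C .
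$$
With $z=A+C$, it follows that
$$
P:=2F^6\cH=-3z^2+6Bz+B^2+32AC .
$$
The operator $\mathcal D=y_2\partial_2$ sends $A$, $B$, $C$ to $A$, $0$, $-C$. Hence
$$
\mathcal DP=6(B-z)(A-C),\qquad \mathcal D^2P=6(B-z)z-6(A-C)^2 .
$$
If both vanish, then $A=C$, and either $B=2A$ and $P=48A^2$, or $A=0$ and $P=B^2$. In each case $P\neq0$. So (i) or (ii) holds unless $\cH=\psi_{22}=0$. In that event $\psi_{12}=0$ as well, which forces $A=-3C$ and $B=-6C$, with $C\neq0$. Then $a_1\neq0$, $15A+3B-C=-64C$ and $\mathcal DP=96C^2$, so (iii) holds. This proves the claim.

By compactness in $(\mathbf a,\mathbf b,y)$, the claim holds with an absolute positive lower bound for the non-zero quantities. The actual phase is $\lambda$ times
$$
\frac{\nabla_\alpha\nabla_\beta F(y)}{|\alpha||\beta|}=\int_0^1\!\!\int_0^1\psi(y+t\alpha+t'\beta)\,dt\,dt' .
$$
These functions form a semialgebraic family, and they differ from $\psi$ by $O(c)$ in the $C^4$-norm. Take $c$ small and use a fixed, sufficiently fine partition of unity. We may then assume that the actual phase satisfies one of the three conditions, with uniform lower bounds, throughout a small square around the support of $\omega$.

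In case (i) we apply Poisson summation in both variables. There are $O((1+\lambda/N_1)(1+\lambda/N_2))$ frequencies with $|m_i|N_i\ll\lambda$. By stationary phase, each of their integrals is $O(1/\lambda)$, and by partial integration so is the sum of all the others. This gives $\mathcal S\ll\lambda+N_1+N_2+N_1N_2/\lambda$.

If $|\partial_2^j\cH|\gg1$ on a square, then $\{|\cH|<t\}$ has area $O(t^{1/j})$ there. So in case (ii) we may apply Lemma~\ref{lm-fold} with $k=2$ and the variables exchanged. This gives $\mathcal S\ll\lambda+N_2+N_1\lambda^{1/4}+N_1N_2\lambda^{-1/2}$. In case (iii), which does not occur if $\alpha_1=0$, we apply it with $k=1$.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}

\subsection{First step}
Let $X_0=p^{4/3}$. For $X\leq X_0$ we have $\Delta(X,p,a)\ll p^{1/3+\eps}$ trivially, and $\|D(X,p,\cdot)\|_*\ll p^{1/3}$ by \eqref{eq-planch} and \eqref{eq-cbound}. It therefore suffices to treat $\Delta(X,p,a)-\Delta(X_0,p,a)$ for $X>X_0$.

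Let $\eta>0$ be small, and fix a smooth $\rho\geq0$ supported in $[0,1]$, with integral $1$. For $x\in\{X_0,X\}$, put
$$
\xi=\frac{\sqrt x}p,\qquad U=x^{1/4}p^\eta,\qquad x_t=p^2\Bigl(\xi+\frac tU\Bigr)^2,\qquad g_x=\int\rho(t)\mathbf 1_{]0,x_t]}\,dt .
$$
Note that $\xi U\geq1$. The function $g_x$ differs from $\mathbf 1_{]0,x]}$ only on an interval of length $O(px^{1/2}/U)$, so
\begin{equation}\label{eq-smooth}
\cE(g_x,p,a)-\Delta(x,p,a)\ll x^{1/4}p^{-\eta+\eps}.
\end{equation}
We may apply \eqref{eq-voronoi} to $g_X-g_{X_0}$, and we get
$$
\cE(g_X-g_{X_0},p,a)=\sum_{n\neq0}\bigl(c_n^*(X)-c_n^*(X_0)\bigr)\Kl(an)=\Sigma_1+\Sigma_2,\qquad c_n^*(x)=\int\rho(t)c_n(x_t)\,dt,
$$
where $\Sigma_1$ contains the terms with $|n|<p/2$ and $\Sigma_2$ the others.

\subsection{Study of $\Sigma_1$}
By \eqref{eq-cbound}, we have
$$
\sum_n|c_n^*(x)-c_n(x)|^2\ll x^{1/2}\sum_{n\geq1}\frac{d(n)^2}{n^{3/2}}\min\Bigl(1,\frac n{U^2}\Bigr)\ll x^{1/2}U^{-1+\eps}.
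$$
Since $U\geq p^{1/3}$, it follows from \eqref{eq-planch} that
\begin{equation}\label{eq-sigma1}
\|\Sigma_1-D(X,p,\cdot)+D(X_0,p,\cdot)\|_*\ll X^{1/4}p^{-1/7}.
\end{equation}

\subsection{Study of $\Sigma_2$}
Here we need the following estimate, which is proved in Section~\ref{sec-key}.

\begin{proposition}\label{pr-key}
For every $0<\delta<1/2$ there exists $\eta_0>0$ with the following property. Let $N_1,N_2\geq1/2$, $S=(N_1N_2)^{1/2}$ and $\xi>0$ satisfy
$$
S\geq p^{1-\eta_0},\qquad S^2\leq\xi p^{1+\eta_0},\qquad \xi\leq p^{9/5-\delta}.
$$
Then, for any weight $\omega$,
$$
V:=\sum_{b\bmod p}\Bigl|\sum_{n_1n_2\equiv b}\omega\Bigl(\frac{n_1}{N_1},\frac{n_2}{N_2}\Bigr)e(2\xi\sqrt{n_1n_2})\Bigr|^2\ll S^3p^{-\eta_0}.
$$
\end{proposition}

We may assume that $\delta<1$ in Theorem~\ref{th-main}. Let $\eta_0\leq1/10$ correspond to $\delta/2$, and take $\eta=\eta_0/4$.

For $|n|>p/2$ and $x\geq X_0$ we have $\sqrt{|n|x}/p\gg|n|^{1/6}$, so Lemma~\ref{lm-c}(2) applies. The constants $\pm1/(2\pi^2)$ cancel between $X$ and $X_0$, and the negative $n$ then contribute $O(1)$. Since $\Kl$ is real, it remains to bound, for $x\in\{X_0,X\}$, the norm of
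\begin{equation}\label{eq-high}
p^{1/2}\sum_{n>p/2}\frac{d(n)}n\,\Omega^*(\sqrt n)\,e(2\xi\sqrt n)\Kl(an),\qquad
\Omega^*(v)=\int\rho(t)\,e\Bigl(\frac{2vt}U\Bigr)\Omega\Bigl(v\xi+\frac{vt}U\Bigr)dt .
\end{equation}
Partial integration in $t$, together with $\xi U\geq1$, gives for $v\xi\geq1$
$$
v^j(\Omega^*)^{(j)}(v)\ll_{j,A}(v\xi)^{1/2}(1+v/U)^{-A}.
$$

We write $d(n)=\sum_{n_1n_2=n}1$ and localize $n_i$ to $[N_i,2N_i]$ by a smooth partition of unity. The pieces with $S>Up^\eta$ contribute $O(1)$ in total. Each of the $O((\log p)^2)$ other pieces has the form
$$
x^{1/4}S^{-3/2}\sum_{n_1n_2>p/2}\omega\Bigl(\frac{n_1}{N_1},\frac{n_2}{N_2}\Bigr)e(2\xi\sqrt{n_1n_2})\Kl(an_1n_2),
$$
where $S^2\gg p$ and $\omega$ is a weight with uniformly bounded derivatives.

If $S<p^{1-\eta_0}$, then \eqref{eq-planch} and the divisor bound show that the square of its norm is $O(x^{1/2}Sp^{-1+\eps})=O(x^{1/2}p^{-\eta_0+\eps})$. Otherwise the condition $n_1n_2>p/2$ is automatic, and
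$$
S^2\leq U^2p^{2\eta}=\xi p^{1+\eta_0},\qquad \xi\leq p^{9/5-\delta/2}.
$$
So \eqref{eq-planch} and Proposition~\ref{pr-key} give the same bound. Thus $\|\Sigma_2\|_*\ll X^{1/4}p^{-\eta}$. With \eqref{eq-smooth} and \eqref{eq-sigma1}, this proves Theorem~\ref{th-main} with exponent $\eta/2$.

\subsection{Further remarks}\label{ssec-remarks}
On average over $X$ the exponent $28/5$ can be replaced by any fixed $A$. Precisely, for $p^2\leq Z\leq p^A$,
\begin{equation}\label{eq-average}
\frac1Z\int_Z^{2Z}\|\Delta(X,p,\cdot)-D(X,p,\cdot)\|_*^2\,dX\ll_AZ^{1/2}p^{-\eta}
\end{equation}
with an absolute $\eta>0$. To see this, repeat the proof with $U=Z^{1/4}p^\eta$ at the endpoint $X$. Only the treatment of \eqref{eq-high} at that endpoint changes.

Consider the terms $N<n\leq2N$, where $p/2\leq N\leq U^2p^{2\eta}\leq Z$. Apply \eqref{eq-planch}, expand the square, and average over $\xi\asymp\Xi=Z^{1/2}/p$. We have $\partial_\xi\Omega^*(v)\ll(v/\xi)^{1/2}$. So one partial integration saves a factor $\Xi|m-n|N^{-1/2}$ on each pair $m\equiv n$ with $m\neq n$. The mean square of these terms is therefore
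$$
\ll Z^{1/2}N^{-1/2+\eps}\Bigl(1+\frac{N^{1/2}}{p\,\Xi}\Bigr)\ll Z^{1/2}p^{-1/2+\eps},
$$
and \eqref{eq-average} follows. The proof of Theorem~\ref{th-law} uses the upper bound on $X$ only through Theorem~\ref{th-main}. Its conclusions thus hold for all $X\in[Z,2Z]$ outside a set of measure $O(Zp^{-\eta/2})$.

\subsection{Proof of Corollary~\ref{cor-var}}
For $p\nmid mn$ we have $\sum_{a\in\Fpt}\Kl(am)\Kl(an)=p\mathbf 1_{m\equiv n}-1-p^{-1}$. With \eqref{eq-cbound}, this gives
$$
\|D(X,p,\cdot)\|_*^2=\sum_{n\neq0}c_n(X)^2+O(X^{1/2}p^{-1/2+\eps}).
$$
For $X\geq p^2$, Lemma~\ref{lm-c}(2) gives
\begin{equation}\label{eq-casymp}
c_n(X)=\mathbf 1_{n>0}\frac{X^{1/4}}{\pi\sqrt2}\frac{d(n)}{n^{3/4}}\cos\Bigl(\frac{4\pi\sqrt{nX}}p-\frac\pi4\Bigr)+O\Bigl(p^{1/2}\frac{d(|n|)}{|n|}\Bigr).
\end{equation}
The asymptotic formula now follows from Theorem~\ref{th-main}. The lower bound for the series follows from \eqref{eq-cos}, applied to the terms $n=1$ and $n=4$.

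\section{Proof of Proposition~\ref{pr-key}}\label{sec-key}

By symmetry we assume $N_1\leq N_2$. If $\eta_0$ is small and $p$ is large, the triple $(\log N_1,\log N_2,\log\xi)/\log p$ lies in any prescribed neighbourhood of the compact set
$$
\mathcal K=\{(\nu_1,\nu_2,\theta)\,:\,0\leq\nu_1\leq\nu_2,\quad 2\leq\nu_1+\nu_2\leq1+\theta,\quad\theta\leq\tfrac95-\delta\}.
$$
It therefore suffices to find, for each point of $\mathcal K$, a number $\eta>0$ such that
\begin{equation}\label{eq-goal}
V\ll S^3p^{-\eta/2}
\end{equation}
whenever each coordinate of the triple is within $\eta^2$ of that point.

We fix the point, and take $\eta$ small in terms of it. The notation $Y\approx p^u$ means $Y=p^{u+O(\eta)}$ with an absolute implied constant. Put
$$
T=2\xi S,\qquad \sigma=\tfrac12(\nu_1+\nu_2)-1,\qquad \tau=\theta+1+\sigma .
$$
Then $S\approx p^{1+\sigma}$ and $T\approx p^\tau$, and the phase in $V$ is $TF(y)$. From $1+2\sigma\leq\theta<9/5$ we get
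\begin{equation}\label{eq-ranges}
0\leq\sigma<\tfrac25,\qquad 2+3\sigma\leq\tau<3+\tfrac12\sigma .
\end{equation}
The term $b=0$ in $V$ is $O(S^4p^{-2+\eps})$, which is acceptable. Let $V'$ be the sum of the other terms.

\subsection{When $\nu_1=\nu_2=1$}
We bound $V'$ by the sum over all $b$ with the extra condition $p\nmid n_1$, and expand the square. For each pair $(m_1,n_1)$ prime to $p$, the pair $(m_2,n_2)$ runs over the lattice $\Lambda$ of index $p$ defined by $m_1m_2\equiv n_1n_2\bmod p$. This lattice has $O(p^{1+O(\eta)})$ points in $[0,3N_2]^2$.

By Minkowski's theorem, $\Lambda$ contains a non-zero vector $(u,v)$ with $|u|\leq p^{1/3}$ and $|v|\leq p^{2/3}$. Necessarily $uv\neq0$. Given $u$, $v$ and $m_1$, the class of $n_1$ modulo $p$ is determined. So at most $p^{11/6+O(\eta)}$ pairs $(m_1,n_1)$ admit such a vector with $|v|\leq p^{1/2}$. They contribute at most $p^{17/6+O(\eta)}$.

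For any other pair, let $L=N_2/|v|$, so that $p^{1/3-\eta}\leq L\leq p^{1/2+\eta}$. Split $\Lambda$ into cosets of $\Zz(u,v)$. A coset which meets $[N_2,2N_2]^2$ has $\gg L$ points in $[0,3N_2]^2$, so there are $O(p^{1+O(\eta)}/L)$ such cosets. On each we have a sum over an interval of length at most $L$, with an amplitude of bounded variation and the phase
$$
f(t)=2\xi\bigl(\sqrt{m_1(m_2+ut)}-\sqrt{n_1(n_2+vt)}\bigr).
$$
Since $|u/v|\leq p^{-1/6}$, we have $|f^{(k)}|\asymp TL^{-k}$ for each fixed $k\geq1$. Choose $k$ with $L^{k-2}\leq T<L^{k-1}$. By \eqref{eq-ranges}, $5\leq k\leq11$. With $J=2^{k-1}$, van der Corput's $k$-th derivative test~\cite[Th.~5.13]{Ti} bounds the sum by
$$
L(TL^{-k})^{1/(2J-2)}+L^{1-2/J}(TL^{-k})^{-1/(2J-2)}\ll L^{1-2^{-11}}.
$$
Hence $V'\ll p^{3-2^{-13}+O(\eta)}$, which gives \eqref{eq-goal}.

\subsection{Shifting by multiples of $p$}
From now on $\nu_2>1$. Put
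$$
\mu=\max(0,\nu_1-1-\tfrac12\sigma),\qquad H_1=\lceil p^{\mu}\rceil,\qquad H_2=\lceil p^{\sigma-\mu+\eta}\rceil .
$$
Note that $\mu\leq\sigma/2$. We have $pH_2/N_2\approx p^u$, where
$$
u=1+\sigma-\mu-\nu_2=\min(\nu_1-1-\sigma,-\tfrac12\sigma)<0 .
$$
Moreover, either $H_1=1$ or $pH_1/N_1\approx p^u$.

Let $z(n)$ be the summand in $V$, and for $r\in(\Zz/p\Zz)^2$ let $G(r)=\sum_{n\equiv r}z(n)$. For $b\neq0$, there are $O(\min(p,N_1))$ classes $r$ with $r_1r_2=b$ and $G(r)\neq0$. Therefore
$$
V'\ll\min(p,N_1)\sum_r|G(r)|^2,\qquad G(r)=\frac1{H_1H_2}\sum_{n\equiv r}\ \sum_{0\leq h_i<H_i}z(n+ph).
$$
The inner sum vanishes for all but $O((1+N_1/p)N_2/p)$ of the points $n\equiv r$. We apply Cauchy's inequality in $n$, sum over $r$, and expand the square. This gives
\begin{equation}\label{eq-first}
V'\ll\frac{S^2}{pH_1H_2}\sum_{|h_i|<H_i}|\mathcal S_h|,\qquad
\mathcal S_h=\mathcal S(\omega_\alpha,T\nabla_\alpha F),\qquad \alpha=\Bigl(\frac{ph_1}{N_1},\frac{ph_2}{N_2}\Bigr),
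\end{equation}
with the weight $\omega_\alpha(y)=\omega(y+\alpha)\overline{\omega(y)}$. The term $h=0$ contributes $O(S^4p^{-1-\sigma-\eta})$, which is acceptable. The other terms are acceptable if their mean is $O(p^{\kappa+O(\eta)})$ for some $\kappa<2+\sigma$ independent of $\eta$.

\subsection{When $3\nu_2>\tau+1+3\sigma$}
By \eqref{eq-ranges} we have $\nu_2>1+2\sigma$. So $\nu_1<1$ and $H_1=1$. For $h\neq0$, the second derivative of the phase of $\mathcal S_h$ with respect to $n_2$ has size $T|\alpha|N_2^{-2}$. The second derivative test gives
$$
\mathcal S_h\ll N_1(T|\alpha|)^{1/2}+S^2(T|\alpha|)^{-1/2}.
$$
The size of $T|\alpha|$ lies between $p^{\tau+1-\nu_2-O(\eta)}$ and $p^{\tau+1+\sigma-\nu_2+O(\eta)}$. Our hypothesis gives $\nu_1+\frac12(\tau+1+\sigma-\nu_2)<2+\sigma$. Also $\tau+1-\nu_2\geq1+\sigma>2\sigma$. Thus both terms are acceptable.

\subsection{When $3\nu_2\leq\tau+1+3\sigma$}
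By \eqref{eq-ranges} we now have $\nu_2<9/5$. We shift a second time, with
$$
\mu'=\max(0,\nu_1-1),\qquad Q_1=\lceil p^{\mu'}\rceil,\qquad Q_2=\lceil p^{2\sigma-\mu'+2\eta}\rceil .
$$
Then $Q_2/N_2\approx p^v$, where $v=2\sigma-\mu'-\nu_2=\min(\nu_1-2,-1)$. Either $Q_1=1$ or $Q_1/N_1\approx p^v$. Van der Corput's inequality gives
\begin{equation}\label{eq-second}
|\mathcal S_h|^2\ll\frac{S^2}{Q_1Q_2}\sum_{|q_i|<Q_i}|\mathcal S_{h,q}|,\qquad
\mathcal S_{h,q}=\mathcal S\bigl((\omega_\alpha)_\beta,T\nabla_\alpha\nabla_\beta F\bigr),\qquad \beta=\Bigl(\frac{q_1}{N_1},\frac{q_2}{N_2}\Bigr).
\end{equation}
The term $q=0$ contributes $O(S^4p^{-1-\sigma-\eta})$ to \eqref{eq-first}. By Cauchy's inequality, it now suffices to show that the mean of $|\mathcal S_{h,q}|$ over $h\neq0$ and $q\neq0$ is $O(p^{\kappa+O(\eta)})$ for some $\kappa<2$ independent of $\eta$.

Let $\ell=\tau+u+v$. We claim that
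\begin{equation}\label{eq-ell}
1+2\sigma\leq\ell<2 .
\end{equation}
The upper bound follows from $\ell\leq\tau-\sigma/2-1$ and \eqref{eq-ranges}. If $\nu_1>1$, then $\ell\geq\tau-\sigma-1\geq1+2\sigma$. If $\nu_1\leq1$, then $\ell=\tau+1+3\sigma-2\nu_2\geq\nu_2\geq1+2\sigma$.

We apply Lemma~\ref{lm-double}, with $\lambda=T|\alpha||\beta|\leq p^{\ell+O(\eta)}$. We have $|\alpha|\geq p^{u-O(\eta)}\max_i(|h_i|/H_i)$, and $\max_i(|h_i|/H_i)^{-1/2}$ has bounded mean over $h\neq0$. The same holds for $\beta$ and $q$. So the mean of $\lambda^{-1/2}$ is $O(p^{-\ell/2+O(\eta)})$. Up to $O(\eta)$, the means of the four terms of the lemma therefore have exponents at most
$$
\ell,\qquad \nu_1+\frac\ell4,\qquad
\begin{cases}\nu_2&\text{if }\mu=0,\\ \nu_2+\ell/6&\text{if }\mu>0,\end{cases}
\qquad 2+2\sigma-\frac\ell2 .
$$
By \eqref{eq-ell}, the first is less than $2$ and the last is at most $3/2+\sigma<2$. The second is less than $7/5+1/2$, because $\nu_1\leq1+\sigma$. If $\mu=0$, the third is less than $9/5$. If $\mu>0$, then $\nu_2<1+3\sigma/2<8/5$, and the third is less than $8/5+1/3$. All four are thus less than $2$, and Proposition~\ref{pr-key} is proved.

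\section{Proof of Theorems~\ref{th-clt} and~\ref{th-law}}

The following lemma is the moment argument of~\cite{FGKM}, stated for general coefficients.

\begin{lemma}\label{lm-prob}
For each prime $p$, let $(z_n)_{n\neq0}$ be real numbers with $\sum z_n^2=1$, and let $\mathrm Z_p$ be a real function on $\Fpt$. Assume that, for some $M=p^{o(1)}$,
$$
\sum_{|n|>M}z_n^2\to0,\qquad \Bigl\|\mathrm Z_p-\sum_{0<|n|<p/2}z_n\Kl(an)\Bigr\|_*\to0 .
$$
Then $\|\mathrm Z_p\|_*\to1$, and the difference between the distribution functions of $\mathrm Z_p$ and of $\sum z_n\ST_n$ tends uniformly to $0$. Moreover, $\mathrm Z_p$ converges in law to a standard Gaussian if and only if $\max|z_n|\to0$.
\end{lemma}

\begin{proof}
Let $\mathrm Z_p'=\sum_{|n|\leq M}z_n\Kl(an)$ and $\mathrm R_p=\sum_{|n|\leq M}z_n\ST_n$. They differ from $\mathrm Z_p$ and from $\sum z_n\ST_n$ by $o(1)$ in mean square, the first by \eqref{eq-planch}. By \eqref{eq-katz}, their $\kappa$-th moments differ by $O_\kappa(p^{-1/2}M^{\kappa/2})=o(1)$. In particular $\|\mathrm Z_p\|_*\to1$.

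Hoeffding's lemma gives $\Ee(e^{t\mathrm R_p})\leq e^{2t^2}$. So every sequence of primes has a subsequence along which $\mathrm R_p$ converges, with all its moments, to a law $\mathcal L$ that is determined by its moments. Along it, $\mathrm Z_p$ also converges to $\mathcal L$. We may assume that $\max|z_n|$ tends to a limit $m$.

If $m=0$, then $\mathcal L$ is the standard Gaussian, by Lindeberg's theorem. If $m>0$, then $\mathrm R_p$ has a uniformly bounded density, since one of its independent summands has one. Also $\Ee(\mathrm R_p^4)=3-\sum z_n^4+o(1)$, so $\mathcal L$ is not the standard Gaussian. In both cases $\mathcal L$ has no atoms, and so the distribution functions converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-clt}]
Let $Z=X+H$, so that $Z^{1/2}=\Phi^{1/2}H/p$ and $p^2\leq\Phi Z$. Write $w(t)=\mathfrak m([t,+\infty[)$, where $\mathfrak m$ is a finite signed measure of total mass $0$ with compact support in $[0,+\infty[$. Then
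$$
\cE(g,p,a)=\int\Delta(X+Ht,p,a)\,d\mathfrak m(t),\qquad
C_n:=\frac{d(|n|)}{p^{3/2}}\,\tilde g\Bigl(\frac n{p^2}\Bigr)=\int\bigl(c_n(X+Ht)-c_n(X)\bigr)d\mathfrak m(t).
$$
Theorem~\ref{th-main} and \eqref{eq-cbound} give
\begin{gather}
\Bigl\|\cE(g,p,\cdot)-\sum_{0<|n|<p/2}C_n\Kl(an)\Bigr\|_*^2\ll\frac Hp\,\Phi p^{-2\eta}=o\Bigl(\frac Hp\Bigr),\nonumber\\
C_n^2\ll\frac{H}{p\Phi}\,d(|n|)^2\min\Bigl(\Bigl|\frac n\Phi\Bigr|^{-1/2},\Bigl|\frac n\Phi\Bigr|^{-3/2}\Bigr).\label{eq-Cn}
\end{gather}
Recall Ramanujan's formula $\sum_{n\leq x}d(n)^2\sim\pi^{-2}x(\log x)^3$. With \eqref{eq-Cn}, it shows that $\sum C_n^2\ll(H/p)(\log\Phi)^3$. Moreover $\max C_n^2$ and $\sum_{|n|>\Phi^2}C_n^2$ are both $o(H/p)$. By Lemma~\ref{lm-prob}, it remains to prove the matching lower bound for $\sum C_n^2$, and the asymptotic formula \eqref{eq-V} for this sum when $X=O(H)$. Passing to a subsequence, we may assume that $X/H$ has a limit $x_0\in[0,+\infty]$.

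Suppose first that $x_0$ is finite. Let $w_0(t)=w(t-x_0)$ and $Y=p^2/H\asymp\Phi$. Uniformly for $n/Y$ in a compact subset of $\Rr^\times$, we have
$$
C_n=Hp^{-3/2}d(|n|)\bigl(\tilde w_0(n/Y)+o(1)\bigr).
$$
We use Ramanujan's formula on such sets and \eqref{eq-Cn} outside them. This gives
$$
\sum_nC_n^2\sim\frac Hp\,\frac{(\log\Phi)^3}{\pi^2}\int_\Rr\tilde w_0(y)^2dy ,
$$
and the integral equals $\|w\|^2$ by \eqref{eq-unitary}.

Suppose now that $X/H\to+\infty$. Let $n=\Phi v^2$, with $v$ in a compact subset of $]0,+\infty[$, and put $\vartheta_n=4\pi\sqrt{nX}/p$. Then $\vartheta_n\to+\infty$, and for bounded $t$,
$$
4\pi\sqrt{n(X+Ht)}/p=\vartheta_n+2\pi vt+o(1).
$$
Since $\cJ(r^2)=\sqrt2\,r^{-1/2}\cos(4\pi r+\pi/4)+O(r^{-3/2})$, we obtain
$$
C_n^2=\frac{2H\,d(n)^2}{p\,\Phi v}\Bigl(\mathrm{Re}\bigl(e^{i(\vartheta_n+\pi/4)}\hat w(v)\bigr)+o(1)\Bigr)^2,\qquad \hat w(v)=\int w(t)e(vt)\,dt .
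$$
As $w$ is real, non-zero and compactly supported, $\hat w(v)=c(iv)^j(1+O(v))$ near $0$, for some real $c\neq0$ and integer $j\geq0$. The real part above is therefore
$$
cv^j\bigl(\cos(\vartheta_n+\varphi)+O(v)\bigr),\qquad \varphi=\frac\pi4+\frac{j\pi}2 .
$$
Now $\vartheta_{4n}=2\vartheta_n$ and $d(4n)\geq d(n)$. For a sufficiently small fixed $v_0>0$, \eqref{eq-cos} thus gives
$$
C_n^2+C_{4n}^2\gg\frac H{p\Phi}\,d(n)^2\qquad(v_0^2\Phi\leq n\leq4v_0^2\Phi).
$$
Summing over $n$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-law}]
Passing to a subsequence, we may assume that $X/p^2$ has a limit in $[0,+\infty]$. If the limit is $0$, the previous proof, applied to $g=\mathbf 1_{]0,X]}$, verifies the hypotheses of Lemma~\ref{lm-prob} with $\max|z_n|\to0$.

If the limit is finite and positive, then $c_{-1}(X)\gg X^{1/4}$, because $K_0>0$. If it is infinite, then $|c_1(X)|+|c_4(X)|\gg X^{1/4}$, by \eqref{eq-casymp} and \eqref{eq-cos}. In both cases $c_n(X)\ll X^{1/4}d(|n|)|n|^{-3/4}$, so that $\sum c_n(X)^2\asymp X^{1/2}$. By Theorem~\ref{th-main}, Lemma~\ref{lm-prob} applies with $M=\log p$ and $z_n$ proportional to $c_n(X)$. This time $\max|z_n|\gg1$, so the law is not asymptotically Gaussian.

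Finally, suppose that $X/p^2\to+\infty$. By \eqref{eq-casymp}, the coefficients of \eqref{eq-series} differ from $(c_n(X))$ by $O(p^{1/2})=o(X^{1/4})$ in $\ell^2$-norm. By \eqref{eq-planch}, the lemma applies to them as well.
\end{proof}

\end{document}
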